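\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\GT{\mathbb{GT}}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\Ga{\Gamma}
\newcommand\De{\Delta}
\newcommand\ka{\varkappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\Dim{\operatorname{Dim}}
\newcommand\Var{\operatorname{Var}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

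\title[Approximation in total variation]
{The boundary of the Gelfand--Tsetlin graph:\\ Approximation in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signature of length $N$ determines a probability distribution on every lower
level $K$ of the Gelfand--Tsetlin graph, and so does a point of the boundary.
The Uniform Approximation Theorem of Borodin and Olshanski compares the two
distributions at one fixed vertex of one fixed level.

We show that every signature has a boundary point for which the two
distributions are within $CK^7/N$ in total variation, where $C$ is an absolute
constant. The order $1/N$ is optimal, and the level may grow as a power of $N$.
The boundary point is obtained by centering the signature at a certain median;
without centering the statement is false. The result implies the Uniform
Approximation Theorem and yields a finite de Finetti theorem for characters of
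the unitary groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Approximating the characters of $U(\infty)$. A brief survey}

Take the irreducible representation of $U(N)$ with signature $\nu$, restrict it
to $U(K)$, and record the relative dimensions of the isotypic components. The
result is a probability distribution $\La^N_K(\nu,\cdot)$ on the set $\GT_K$ of
signatures of length $K$. An extreme character of $U(\infty)$ produces a
distribution $\La^\infty_K(\om,\cdot)$ on the same set. Its parameter $\om$
ranges over the boundary $\Om$ of the Gelfand--Tsetlin graph, which is known from
the work of Edrei \cite{Ed} and Voiculescu \cite{Vo}.

Vershik and Kerov \cite{VK} and Okounkov and Olshanski \cite{OO} determined when
distributions of the first kind converge to one of the second kind. Borodin and
Olshanski \cite{BO} made this approximation uniform in $\nu$. For an explicit
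embedding $\nu\mapsto\om(\nu)$ of $\GT_N$ into $\Om$, their Uniform
Approximation Theorem states that
\begin{equation}\label{UAT}
\lim_{N\to\infty}\sup_{\nu\in\GT_N}
\bigl|\La^N_K(\nu,\ka)-\La^\infty_K(\om(\nu),\ka)\bigr|=0
\quad\text{for fixed $K$ and $\ka\in\GT_K$.}
\end{equation}
Their proof gives an error $O(1/N)$ with a constant that depends on $\ka$. It
rests on a determinantal formula, which Petrov \cite{Pe} reproved and
$q$-deformed, and which Olshanski \cite{Ol} carried over to the symplectic and
orthogonal characters. Gorin and Panova \cite{GP} and Bufetov and Gorin
\cite{BG} obtained fine asymptotics of normalized characters in a fixed number
of variables, for sequences of signatures with a prescribed limit behavior.

Statement \eqref{UAT} has two limitations. The level $K$ is fixed. Moreover,
when $\om(\nu)$ is far away in $\Om$, as happens for signatures with a
macroscopic limit shape, both terms in \eqref{UAT} are small separately, and one
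learns nothing about the region where the mass is located.

\subsection{A formulation in total variation}

We remove both limitations. To each $\nu\in\GT_N$ and $K\le(N-3)/2$ we attach a
point $\om^*\in\Om$ such that
\begin{equation}\label{intro}
\sum_{\ka\in\GT_K}\bigl|\La^N_K(\nu,\ka)-\La^\infty_K(\om^*,\ka)\bigr|
\le C\,\frac{K^7}{N}
\end{equation}
with an absolute constant $C$. Nothing is assumed about $\nu$. To obtain $\om^*$
one subtracts a suitable integer $c$ from all coordinates of $\nu$, applies the
embedding of \cite{BO}, and multiplies the resulting character by $\det^c$. The
full statement, which covers every $c$, is Theorem \ref{main}.

\subsection{Motivations and comments}

(a) The left-hand side of \eqref{intro} tends to zero uniformly in $\nu$
whenever $K=o(N^{1/7})$. Thus the lowest $K$ rows of a uniformly random
Gelfand--Tsetlin scheme with an arbitrary top row are asymptotically
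indistinguishable from those of an extreme central measure. To our knowledge,
total variation convergence uniform in $\nu$ has not been established before
even for a fixed $K$.

(b) The centering is necessary: \eqref{UAT} becomes false if one also takes the
supremum over $\ka$. For fixed $K\ge2$ the order $1/N$ in \eqref{intro} cannot
be improved, even by using mixtures of boundary points. See Proposition
\ref{sharp}. We do not determine the best power of $K$, and we do not expect it
to be $7$.

(c) The model for \eqref{intro} is the finite de Finetti theorem of Diaconis and
Freedman \cite{DF80}; see also \cite{DF87}. Its binary case concerns the
signatures $(1,\dots,1,0,\dots,0)$. The quantum de Finetti theorems of
\cite{CKMR} are similar in spirit, but they deal with tensor products and not
with restriction from $U(N)$ to $U(K)$.

(d) From \cite{BO} we borrow a Cauchy-type identity and basic facts about
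$\Om$. We do not use the determinantal formula or its contour integral form.
Instead we show that the Cauchy-type identity defines a stochastic matrix, and
treat this matrix as a small noise acting on the row $K+2$ of a random scheme.
The noise has little effect on the row $K$ if the particles of the row $K+2$ are
not too close to each other in comparison with their distance from the center.
A median is a center for which this holds on average.

\subsection{Organization of the paper}

Section \ref{prelim} fixes the notation and lists the results we quote. In
Section \ref{statement} we state the theorem, reduce it to two propositions, and
discuss its consequences and sharpness. The first proposition is proved in
Sections \ref{matrix}--\ref{smoothing} and the second in Sections
\ref{centering}--\ref{gaps}. In the last section we deduce \eqref{UAT} from our
theorem.

\section{Preliminaries}\label{prelim}

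Throughout, $C$ denotes absolute constants that may change from line to line,
$\|\cdot\|$ is the $\ell^1$ norm, $a_+=\max(a,0)$,
$(a)_l=a(a+1)\cdots(a+l-1)$, and $V(x)=\prod_{i<j}(x_i-x_j)$.

\subsection{Schemes and links}

Let $\GT_N$ be the set of integer vectors $\nu=(\nu_1\ge\dots\ge\nu_N)$. A
\emph{scheme} with top row $\nu$ is a sequence of signatures
$\la^{(j)}\in\GT_j$, $1\le j\le N$, such that $\la^{(N)}=\nu$ and
\begin{equation}\label{interlace}
\la^{(j+1)}_{i+1}\le\la^{(j)}_i\le\la^{(j+1)}_i .
\end{equation}
For a uniformly random scheme with top row $\nu$, the law of $\la^{(K)}$ is
denoted by $\La^N_K(\nu,\cdot)$. The \emph{links} $\La^N_K$ are stochastic
matrices, and $\La^N_n\La^n_K=\La^N_K$.

The \emph{particles} of $\la\in\GT_n$ are the distinct integers $x_i=\la_i-i$.
The number of schemes with top row $\la$ is
$\Dim\la=V(x)/\prod_{j<n}j!$. Let
$S_\la(u)=\det[u_i^{x_j+n}]/V(u)$ be the rational Schur function. The
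\emph{weight} of a scheme is the vector whose $j$th coordinate $w_j$ is the sum
of the row $j$ minus the sum of the row $j-1$. The generating function of the
weight of a uniformly random scheme with top row $\la$ is $S_\la/\Dim\la$.

\subsection{The boundary}

A point $\om\in\Om$ consists of four nonincreasing sequences $\al^\pm,\be^\pm$
of nonnegative numbers and two numbers $\de^\pm$, subject to
$\be^+_1+\be^-_1\le1$ and
$\ga^\pm:=\de^\pm-\sum_i(\al^\pm_i+\be^\pm_i)\ge0$. Put
$$
\Phi(u;\om)=e^{\ga^+(u-1)+\ga^-(u^{-1}-1)}\prod_{i\ge1}
\frac{1+\be^+_i(u-1)}{1-\al^+_i(u-1)}\,
\frac{1+\be^-_i(u^{-1}-1)}{1-\al^-_i(u^{-1}-1)} .
$$
The expansion on the unit torus
\begin{equation}\label{expansion}
\Phi(u_1;\om)\cdots\Phi(u_K;\om)
=\sum_{\ka\in\GT_K}\La^\infty_K(\om,\ka)\frac{S_\ka(u_1,\dots,u_K)}{\Dim\ka}
\end{equation}
defines probability distributions $\La^\infty_K(\om,\cdot)$, and
$\La^\infty_n\La^n_K=\La^\infty_K$ \cite[Propositions 2.7--2.9]{BO}. There is a
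bijection $\mathsf S$ of $\Om$ with $\Phi(u;\mathsf S\om)=u\Phi(u;\om)$
\cite[Proposition 2.6]{BO}.

\subsection{The embeddings}

Split $\nu\in\GT_N$ into the Young diagrams $\nu^+$ and $\nu^-$ formed by its
positive coordinates and by the moduli of its negative coordinates. The point
$\om(\nu)$ is given by
$$
\al^\pm_i=\frac{(\nu^\pm_i-i+\frac12)_+}N,\qquad
\be^\pm_i=\frac{((\nu^\pm)'_i-i+\frac12)_+}N,\qquad
\de^\pm=\frac{|\nu^\pm|}N,
$$
where the prime means transposition. For $c\in\Z$ write
$\nu-c=(\nu_1-c,\dots,\nu_N-c)$ and set
$$
\om_c(\nu)=\mathsf S^{c}\,\om(\nu-c).
$$
Then $\om_0(\nu)=\om(\nu)$ and
\begin{equation}\label{shift}
\begin{aligned}
\La^N_K(\nu,\ka)&=\La^N_K(\nu-c,\ka-c),\\
\La^\infty_K(\om_c(\nu),\ka)&=\La^\infty_K(\om(\nu-c),\ka-c).
\end{aligned}
\end{equation}

\subsection{The Cauchy-type identity}

Propositions 5.1 and 5.2 of \cite{BO} state the following. If $n\le N$,
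$\nu\in\GT_N$, and $t_i=-\frac12+\frac N{u_i-1}$, then
\begin{equation}\label{cauchy}
\prod_{i=1}^n\Phi(u_i;\om(\nu))
=\sum_{\la\in\GT_n}\frac{\La^N_n(\nu,\la)}{\Dim\la}\,
\mathfrak S_{\la\mid N}(t_1,\dots,t_n),
\end{equation}
where, with $x_j=\la_j-j$,
$$
\mathfrak S_{\la\mid N}(t)=
\frac{(-1)^{\binom n2}}{V(t)\prod_{l=0}^{n-1}(N-n+1)_l}\,
\det\left[\frac{(t_i+1)_N}{(t_i-x_j)_{N-n+1}}\right]_{i,j=1}^n .
$$

\section{The Total Variation Approximation Theorem}\label{statement}

\begin{definition}
Let $K\ge1$, $N\ge2K+3$, and $\nu\in\GT_N$. The \emph{center} $c_K(\nu)\in\Z$ is
the smallest median of $\la^{(2K+3)}_{K+2}$, the middle entry of the row $2K+3$
of a uniformly random scheme with top row $\nu$.
\end{definition}

Clearly $c_K(\nu-c)=c_K(\nu)-c$.

\begin{theorem}[Total Variation Approximation Theorem]\label{main}
There is an absolute constant $C$ such that for all $K\ge1$, $N\ge2K+3$,
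$\nu\in\GT_N$, and $c\in\Z$,
\begin{equation}\label{mainbound}
\bigl\|\La^N_K(\nu,\cdot)-\La^\infty_K(\om_c(\nu),\cdot)\bigr\|
\le C\,\frac{K^3\bigl(K^2+|c-c_K(\nu)|\bigr)^2}{N}.
\end{equation}
In particular, \eqref{intro} holds with $\om^*=\om_{c_K(\nu)}(\nu)$.
\end{theorem}

Under both distributions, the scheme below the row $K$ is uniform given that
row. Hence the same bound holds for the joint law of the rows $1,\dots,K$.

From now on $n=K+2$. For $\la\in\GT_n$ with particles $x_1>\dots>x_n$ put
\begin{equation}\label{Theta}
\begin{gathered}
\rho_i=\bigl|x_i+\tfrac{n+1}2\bigr|+n,\qquad d_i=\min_{j\ne i}|x_i-x_j|,\\
\tau_i=n+\frac{\rho_i}{d_i},\qquad
\Theta(\la)=\frac{n^2}N\sum_{i=1}^n\tau_i^2 .
\end{gathered}
\end{equation}

\begin{proposition}\label{propA}
For $N\ge n$ there is a stochastic matrix $T$ of format $\GT_n\times\GT_n$ with
the following properties.

{\rm(i)} $\La^\infty_n(\om(\nu),\cdot)=\La^N_n(\nu,\cdot)\,T$ for every
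$\nu\in\GT_N$.

{\rm(ii)} $\|(T\La^n_K)(\la,\cdot)-\La^n_K(\la,\cdot)\|\le C\,\Theta(\la)$ for
every $\la\in\GT_n$.
\end{proposition}

\begin{proposition}\label{propB}
For $N\ge2K+3$ and $\nu\in\GT_N$,
$$
\sum_{\la\in\GT_n}\La^N_n(\nu,\la)\,\Theta(\la)
\le C\,\frac{n^3(n^2+|c_K(\nu)|)^2}N .
$$
\end{proposition}

\begin{proof}[Derivation of Theorem \ref{main} from Propositions \ref{propA} and
\ref{propB}]
By \eqref{shift} we may assume $c=0$. Part (i) of Proposition \ref{propA} gives
$$
\La^\infty_K(\om(\nu),\cdot)-\La^N_K(\nu,\cdot)
=\sum_{\la\in\GT_n}\La^N_n(\nu,\la)
\bigl((T\La^n_K)(\la,\cdot)-\La^n_K(\la,\cdot)\bigr).
$$
Now apply part (ii), Proposition \ref{propB}, and the inequality $n\le3K$.
\end{proof}

\begin{corollary}[Finite de Finetti theorem]
Let $N\ge2K+3$. For every probability distribution $M_N$ on $\GT_N$ there is a
probability measure $M$ on $\Om$ with
$\|M_N\La^N_K-M\La^\infty_K\|\le CK^7/N$.
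\end{corollary}

\begin{proof}
Take the image of $M_N$ under $\nu\mapsto\om^*$.
\end{proof}

\begin{corollary}
Let $N\ge2K+3$, $\nu\in\GT_N$, and
$\widetilde\chi_\nu(u_1,\dots,u_K)=S_\nu(u_1,\dots,u_K,1,\dots,1)/\Dim\nu$. On
the whole torus $|u_1|=\dots=|u_K|=1$,
\begin{align*}
\Bigl|\widetilde\chi_\nu(u_1,\dots,u_K)-\prod_{i=1}^K\Phi(u_i;\om^*)\Bigr|
&\le \frac{CK^7}N,\\
\Bigl|\widetilde\chi_\nu(u_1,\dots,u_K)-\prod_{i=1}^K\widetilde\chi_\nu(u_i)\Bigr|
&\le \frac{CK^8}N .
\end{align*}
\end{corollary}

\begin{proof}
The first bound follows from \eqref{intro}, \eqref{expansion}, and
$|S_\ka|\le\Dim\ka$. Setting all variables but one equal to $1$, we get
$|\widetilde\chi_\nu(u_i)-\Phi(u_i;\om^*)|\le CK^7/N$. Both numbers have modulus
at most $1$, and the second bound follows.
\end{proof}

The next proposition shows that the dependence of \eqref{mainbound} on $N$ and
on $c$ is of the right order. The example in part (i) is the classical one of
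sampling without replacement; cf.\ \cite{DF80}.

\begin{proposition}\label{sharp}
{\rm(i)} Let $2\le K\le N$, and let $\nu$ consist of $\lfloor N/2\rfloor$ ones
followed by zeros. Then $\|\La^N_K(\nu,\cdot)-M\La^\infty_K\|\ge1/N$ for every
probability measure $M$ on $\Om$.

{\rm(ii)} Let $\nu=(m,\dots,m)\in\GT_N$ with $1\le m\le N$, so that
$c_K(\nu)=m$. Then
$$
\La^N_1(\nu,m)-\La^\infty_1(\om(\nu),m)\ge C^{-1}\min(1,m^2/N),
$$
and for $m=N$ the left-hand side tends to $1$ as $N\to\infty$.
\end{proposition}

\begin{proof}
(i) Consider the event that exactly one of the weight coordinates $w_1,w_2$ is
positive. For a boundary point, $w_1$ and $w_2$ are independent and identically
distributed by \eqref{expansion}, so the event has probability at most
$\frac12$. For $\nu$ its probability is
$2\lfloor N/2\rfloor\lceil N/2\rceil/(N(N-1))\ge\frac12+\frac1{2N}$.

(ii) Here $\La^N_1(\nu,m)=1$, and the parameters $\al^+_i$ of $\om(\nu)$ add up
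to $m^2/2N$. For $u=e^{\mathrm i\theta}$ we have
$|1-\al(u-1)|^2\ge1+2\al(1-\cos\theta)$, and the other factors of $\Phi$ have
modulus at most $1$. Therefore
$$
\La^\infty_1(\om(\nu),m)\le\frac1{2\pi}\int_0^{2\pi}
\Bigl(1+\frac{m^2}N(1-\cos\theta)\Bigr)^{-1/2}d\theta,
$$
which gives both claims.
\end{proof}

\section{A stochastic matrix}\label{matrix}

In this section we construct $T$ and prove part (i) of Proposition \ref{propA}.
For $a,x\in\Z$ set
$$
e_a(u)=1+\frac{a-\frac12}N\,(u-1),\qquad
G_x(u)=\frac{\prod_{a=1}^Ne_a(u)}{\prod_{a=-x}^{N-n-x}e_a(u)} .
$$
If $1\le a\le N$, then $e_a$ is the generating function of a Bernoulli variable.
For the other values of $a$,
\begin{equation}\label{factors}
\frac1{e_a(u)}=
\begin{cases}
\dfrac1{1-\al(u-1)},\quad \al=\dfrac{\frac12-a}N, & a\le0,\\[3mm]
\dfrac{u^{-1}}{1-\al(u^{-1}-1)},\quad \al=\dfrac{a-N-\frac12}N, & a>N.
\end{cases}
\end{equation}
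Consequently, for every finite $I\subset\Z$, the fraction
$\prod_{a=1}^Ne_a/\prod_{a\in I}e_a$ equals $\Phi(u;\om)$ for some $\om\in\Om$
after cancellation. In particular, the expansion on the unit circle
$$
G_x(u)=\sum_{y\in\Z}p(x,y)\,u^{y+n}
$$
defines a stochastic matrix $p$ on $\Z$ whose rows decay exponentially.

For $1\le j\le n$ and $x_1>\dots>x_j$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
\frac{\det[G_{x_s}(u_i)]_{i,s=1}^j}{V(u)}
=\sum_{y_1>\dots>y_j}\det[p(x_s,y_l)]_{s,l=1}^j\,
\frac{\det[u_i^{y_l+n}]_{i,l=1}^j}{V(u)} .
\end{equation}
The coefficient of $z^l$ in the Taylor series of $G_x(1+z)$ is a polynomial in
$x$ of degree $l$ with leading coefficient $(N-n+1)_l/(l!\,N^l)$. Hence the
value of \eqref{CB} at $u_1=\dots=u_j=1$ is
\begin{equation}\label{atone}
V(x)\prod_{l=0}^{j-1}\frac{(N-n+1)_l}{l!\,N^l}>0 .
\end{equation}

\begin{lemma}\label{TP}
If $x_1>\dots>x_n$ and $y_1>\dots>y_n$, then $\det[p(x_s,y_l)]\ge0$.
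\end{lemma}

\begin{proof}
{\it Step\/} 1. Take $j\le n$ consecutive rows $x_s=x-s+1$. Put
$\Psi=\prod_{a=1}^Ne_a/\prod_{a=-x}^{N-n-x+j-1}e_a$. Each $G_{x_s}$ is $\Psi$
times a polynomial of degree at most $j-1$. So the left-hand side of \eqref{CB}
is a constant multiple of $\Psi(u_1)\cdots\Psi(u_j)$, and the constant is
positive by \eqref{atone}. Since $\Psi=\Phi(\cdot;\om)$ for some $\om$, comparison
with \eqref{expansion} shows that the $j\times j$ minors of $p$ in these rows are
nonnegative and do not all vanish.

{\it Step\/} 2. For $0<q<1$ let $p_q(x,y)=\sum_{y'}p(x,y')q^{(y'-y)^2}$. The
minors of the matrix $[q^{(y'-y)^2}]$ are positive multiples of generalized
Vandermonde determinants, hence positive. By Step 1 and the Cauchy--Binet
formula, every minor of $p_q$ of order at most $n$ with consecutive rows is
strictly positive.

Fekete's criterion \cite[\S2.1]{Pi} says that all minors of a finite matrix are
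positive provided that those with consecutive rows and consecutive columns are.
Apply it to the submatrix of $p_q$ with columns $y_1,\dots,y_n$ and all rows
between $x_1$ and $x_n$. This gives $\det[p_q(x_s,y_l)]>0$, and it remains to let
$q\to0$.
\end{proof}

For $\la,\mu\in\GT_n$ with particles $x$ and $y$, respectively, define
\begin{equation}\label{T}
T(\la,\mu)=Z\,\frac{V(y)}{V(x)}\det[p(x_s,y_l)]_{s,l=1}^n,\qquad
Z=\prod_{l=0}^{n-1}\frac{N^l}{(N-n+1)_l}.
\end{equation}
This is a Doob transform of a Karlin--McGregor determinant.

\begin{proof}[Proof of Proposition \ref{propA}\,{\rm(i)}]
The entries of $T$ are nonnegative by Lemma \ref{TP}. By \eqref{CB} with $j=n$,
\begin{equation}\label{Tgen}
\frac Z{\Dim\la}\,\frac{\det[G_{x_s}(u_i)]}{V(u)}
=\sum_{\mu\in\GT_n}T(\la,\mu)\frac{S_\mu(u)}{\Dim\mu}.
\end{equation}
At $u=(1,\dots,1)$ the left-hand side equals $1$ by \eqref{atone}, so $T$ is
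stochastic.

Under the substitution $t=-\frac12+\frac N{u-1}$ we have
$t+a=\frac N{u-1}e_a(u)$. Therefore
$$
\frac{(t+1)_N}{(t-x)_{N-n+1}}=\Bigl(\frac N{u-1}\Bigr)^{n-1}G_x(u),\qquad
V(t)=\frac{(-N)^{\binom n2}V(u)}{\prod_i(u_i-1)^{n-1}} .
$$
Thus the left-hand side of \eqref{Tgen} is $\mathfrak S_{\la\mid N}(t)/\Dim\la$.
Insert this into \eqref{cauchy} and compare with \eqref{expansion}.
\end{proof}

\section{The displacement of one particle}\label{displacement}

Fix $x\in\Z$ and put $\hat x=x+\frac{n+1}2$, $\rho=|\hat x|+n$. Let $r$ be the
random integer such that $x+r$ has the law $p(x,\cdot)$. By \eqref{factors}, $r$
is a constant plus a sum of independent variables, each of which is either
Bernoulli or, up to sign, geometric with mean $\al\le\rho/N$.

\begin{lemma}\label{moments}
We have $|\E r|\le n\rho/N$ and $\Var r\le\rho^2/N$.
\end{lemma}

\begin{proof}
Put $\be_a=(a-\frac12)/N$. The first two derivatives of $\log e_a(e^\theta)$ at
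$\theta=0$ are $\be_a$ and $\frac14-(\be_a-\frac12)^2$. The numbers $\be_a$ form
an arithmetic progression with step $1/N$. In the numerator of $G_x$ it has $N$
terms and midpoint $\frac12$. In the denominator it has $N-h$ terms, where
$h=n-1$, and midpoint $\frac12-\hat x/N$. Summing, we obtain
$$
\E r=-\frac{h\hat x}N,\qquad
\Var r=\frac{h^2}{4N}-\frac{h^3-h}{12N^2}+\frac{(N-h)\hat x^2}{N^2},
$$
and the bounds follow.
\end{proof}

\begin{lemma}\label{expmoments}
Let $N\ge n^2$, $v>1$, and $\Ga=v+v^{-1}-2$. Assume that
$\eps:=\rho^2\Ga/N\le\frac1{10}$. Then
$$
\E(v^r+v^{-r}-2)\le C\eps,\qquad
\E v^{|r|}\le1+C\eps+\frac{2\rho\log v}{\sqrt N}.
$$
\end{lemma}

\begin{proof}
Let $u$ be $v$ or $v^{-1}$, and note that $u-1-\log u\le\Ga$. For a Bernoulli
variable $X$ with mean $\be$,
$$
\log\E u^{X-\be}\le\be(u-1-\log u)\le\be\Ga .
$$
By symmetry the same quantity is at most $(1-\be)\Ga$, hence at most
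$2\Ga\Var X$.

Now let $X$ be geometric with mean $\al\le\rho/N$. Since
$v-1\le\Ga+\sqrt\Ga$, we have $\al(u-1)\le\eps+\sqrt\eps\le\frac12$. Using
$-\log(1-t)\le t+t^2$ for $t\le\frac12$, and $(u-1)^2=u\Ga$, we get
$$
\log\E u^{X-\al}\le\al\Ga+\al^2u\Ga\le\al(\al+\tfrac32)\Ga\le2\Ga\Var X .
$$

By independence and Lemma \ref{moments}, $\E v^{\pm(r-\E r)}\le e^{2\eps}$.
Further, $|\E r|\le\rho/\sqrt N$ and $\log^2v\le\Ga$, so
$|\E r|\log v\le\sqrt\eps$. Thus
$\E(v^r+v^{-r})\le2e^{2\eps}\cosh\sqrt\eps\le2+C\eps$, which is the first claim.
The second follows from
$v^{|r|}\le1+(v^r+v^{-r}-2)+|r|\log v$ and $\E|r|\le2\rho/\sqrt N$.
\end{proof}

\section{Smoothing by two links}\label{smoothing}

Here we prove part (ii) of Proposition \ref{propA}. The main point is that the
link $\La^{K+2}_K$ has controlled second differences in each particle of its
first argument.

For $y\in\Z^n$ define a function $F(y)$ on $\GT_K$ by
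$$
F(y)(\ka)=K!\,(K+1)!\,V(k)\,
\det\bigl[(y_i-k_1+1)_+,\dots,(y_i-k_K+1)_+,\,y_i,\,1\bigr]_{i=1}^n ,
$$
where $k_l=\ka_l-l$ and the bracket shows the $i$th row. It is antisymmetric in
$y$.

\begin{lemma}\label{Flemma}
{\rm(i)} If $y$ is the particle configuration of $\mu\in\GT_n$, then
$F(y)=V(y)\La^n_K(\mu,\cdot)$. Hence $\|F(y)\|=|V(y)|$ for all $y\in\Z^n$.

{\rm(ii)} Let $\mathbf e_i$ be the $i$th basis vector of $\Z^n$. For every
$y\in\Z^n$,
$$
\|F(y+\mathbf e_i)-2F(y)+F(y-\mathbf e_i)\|\le n^2V_i(y),
$$
where $V_i(y)$ is the product $\prod_{l<l'}|y_l-y_{l'}|$ with two suitably chosen
factors involving $y_i$ left out.
\end{lemma}

\begin{proof}
(i) In terms of particles, a configuration $z_1>\dots>z_{K+1}$ interlaces with
$y$ when $y_{i+1}<z_i\le y_i$ for all $i$. The indicator that $k$ interlaces with
$z$ is
$\det[1_{k_1\le z_i},\dots,1_{k_K\le z_i},1]_{i=1}^{K+1}$, as one sees by
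subtracting consecutive rows. Sum the $i$th row over $y_{i+1}<z_i\le y_i$. The
result equals the determinant in the definition of $F$, again by subtracting
consecutive rows. So that determinant counts the rows that can be inserted
between $\ka$ and $\mu$. The formula for $\Dim$ completes the proof.

(ii) The second difference replaces the $i$th row of the determinant by
$(1_{k_1=y_i+1},\dots,1_{k_K=y_i+1},0,0)$. It vanishes unless the other
coordinates of $y$ are distinct; in that case order them as
$z_1>\dots>z_{K+1}$. Expand along the $i$th row and apply (i) with $K-1$ in
place of $K$. The norm in question is then equal to
$$
K(K+1)\,V(z)\;\E\prod_{l=1}^{K-1}|y_i+1-k'_l| ,
$$
where $k'$ has the law $\La^{K+1}_{K-1}(z,\cdot)$, written in terms of
particles. (For $K=1$ the product is empty.) By interlacing,
$z_{l+2}\le k'_l-1\le z_l$, whence
$$
|y_i+1-k'_l|\le\max(|y_i-z_l|,|y_i-z_{l+2}|).
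$$
The first term attains the maximum exactly when $y_i\le(z_l+z_{l+2})/2$, which
holds for an initial segment of values of $l$. So the product of the maxima is
$\prod_{l=1}^{K+1}|y_i-z_l|$ with two factors left out.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}\,{\rm(ii)}]
Fix $\la$ with particles $x$ and write $\Theta=\Theta(\la)$. Since $T$ is
stochastic, the norm to be estimated is at most $2$. So we may assume
$\Theta\le\frac1{40}$, and then $N\ge n^2$.

Let $r_1,\dots,r_n$ be independent, with $x_i+r_i$ distributed as
$p(x_i,\cdot)$. By \eqref{T} and the antisymmetry of $F$,
$$
(T\La^n_K)(\la,\cdot)=\frac Z{V(x)}\,\E F(x+r).
$$
It suffices to prove that
\begin{equation}\label{goal}
\|\E F(x+r)-F(x)\|\le C\,\Theta\,V(x).
\end{equation}
Indeed, \eqref{goal} says that
$\|Z^{-1}(T\La^n_K)(\la,\cdot)-\La^n_K(\la,\cdot)\|\le C\Theta$. Comparing total
masses gives $|Z^{-1}-1|\le C\Theta$, and the claim follows.

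\smallskip
{\it Step\/} 1: {\it a majorant.} Put $\De_{ij}=|x_i-x_j|$ and
$$
v_i=\prod_{j\ne i}\Bigl(1+\frac1{\De_{ij}}\Bigr),\qquad
\Ga_i=v_i+v_i^{-1}-2,\qquad \eps_i=\frac{\rho_i^2\Ga_i}N .
$$
On each side of $x_i$ the distances $\De_{ij}$ are distinct integers not less
than $d_i$. Hence $v_i\le(1+n/d_i)^2$ and $\Ga_i\le4n^2/d_i^2$. It follows that
\begin{equation}\label{epssum}
\sum_i\eps_i\le4\Theta\le\tfrac1{10},
\end{equation}
so Lemma \ref{expmoments} applies to each $r_i$ with $v=v_i$.

For $s\in\Z^n$ and $y=x+s$ we have
$$
|y_l-y_{l'}|\le\De_{ll'}\,(1+1/\De_{ll'})^{|s_l|+|s_{l'}|}.
$$
The right-hand side is at least $d_i$ if $l=i$ or $l'=i$. Consequently
\begin{equation}\label{majorant}
|V(x+s)|\le V(x)\prod_lv_l^{|s_l|},\qquad
V_i(x+s)\le\frac{V(x)}{d_i^2}\prod_lv_l^{|s_l|}.
\end{equation}

\smallskip
{\it Step\/} 2: {\it the mean of the majorant.} We claim that
\begin{equation}\label{meanW}
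\prod_i\E v_i^{|r_i|}\le C .
\end{equation}
Fix $i\ne j$, put $q=|i-j|$, and let $l$ run over the $q$ indices with
$\min(i,j)\le l<\max(i,j)$. For each of them,
$\rho_i-\De_{ij}\le\rho_l\le\tau_l(x_l-x_{l+1})$. Divide by $\tau_l$, sum over
$l$, and use $\sum_l\tau_l^{-1}\ge q^2/\sum_l\tau_l$. This gives
$$
\frac{\rho_i}{\De_{ij}}\le1+\frac1{q^2}\sum_l\tau_l .
$$
For given $q$ and $l$, at most $2q$ ordered pairs $(i,j)$ involve $\tau_l$. Since
$\tau_l\ge n$, the Cauchy--Schwarz inequality yields
$$
\sum_i\rho_i\log v_i\le\sum_{i\ne j}\frac{\rho_i}{\De_{ij}}
\le(3+2\log n)\sum_{l=1}^n\tau_l\le C\sqrt{N\Theta}.
$$
Together with \eqref{epssum} and Lemma \ref{expmoments}, this proves
\eqref{meanW}.

\smallskip
{\it Step\/} 3: {\it moving one particle.} Fix $i$ and the values of
$r_1,\dots,r_{i-1}$. For $s\in\Z$ put
$$
f(s)=F(x_1+r_1,\dots,x_{i-1}+r_{i-1},\,x_i+s,\,x_{i+1},\dots,x_n),
$$
and let $f''(s)=f(s+1)-2f(s)+f(s-1)$ and $W=V(x)\prod_{l<i}v_l^{|r_l|}$. In this
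step we drop the index $i$ from $v,\Ga,d,\rho,\tau,r$. Lemma \ref{Flemma} and
\eqref{majorant} give
\begin{equation}\label{fbounds}
\|f(s)\|\le Wv^{|s|},\qquad \|f''(s)\|\le W\,\frac{n^2}{d^2}\,v^{|s|}.
\end{equation}
We use the discrete Taylor formula
\begin{equation}\label{taylor}
f(m)-f(0)=m\,(f(1)-f(0))+\sum_sb(m,s)f''(s),\qquad m\in\Z,
\end{equation}
where $b(m,s)=m-s$ for $1\le s<m$, $b(m,s)=s-m$ for $m<s\le0$, and $b(m,s)=0$
otherwise.

First we check that
\begin{equation}\label{firstdiff}
\|f(1)-f(0)\|\le CW\Bigl(\frac nd+\frac{n^2}{d^2}\Bigr).
\end{equation}
For $d\le n$ this follows from \eqref{fbounds} and $v\le(1+n/d)^2$. For $d>n$
take $m=\lceil d/n\rceil$ in \eqref{taylor}. Then $v^m\le e^4$, and
\eqref{fbounds} bounds the left-hand side of \eqref{firstdiff} by
$CW(m^{-1}+mn^2/d^2)\le CWn/d$.

Next, apply \eqref{taylor} to the scalar function $\psi(s)=v^s+v^{-s}-2$. It
satisfies $\psi(0)=0$, $\psi(1)=\Ga$, and $\psi''(s)\ge\Ga v^{|s|}$. By Lemmas
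\ref{moments} and \ref{expmoments} and the inequality $n\le\rho$,
$$
\E\sum_sb(r,s)v^{|s|}\le\frac{\E\psi(r)}{\Ga}-\E r\le C\,\frac{\rho^2}N .
$$
Finally, put $m=r$ in \eqref{taylor} and average over $r$:
$$
\|\E f(r)-f(0)\|
\le CW\left(\frac{n\rho}N\Bigl(\frac nd+\frac{n^2}{d^2}\Bigr)
+\frac{n^2}{d^2}\,\frac{\rho^2}N\right)
\le CW\,\frac{n^2\tau^2}N .
$$

\smallskip
{\it Step\/} 4. Pass from $x$ to $x+r$ by changing one coordinate at a time. By
Step 3 and \eqref{meanW}, the $i$th change alters the expectation of $F$ by at
most $CV(x)n^2\tau_i^2/N$ in norm. Summation over $i$ gives \eqref{goal}.
\end{proof}

\section{A submultiplicative inequality}\label{centering}

In this section and the next, $\Prob$ and $\E$ refer to a uniformly random
scheme with top row $\nu\in\GT_N$.

\begin{lemma}\label{submult}
Fix $c\in\Z$ and put $\pi_j=\Prob(\la^{(j)}_n<c)$ for $n\le j\le N$. If
$j,j'\ge n$ and $j+j'\le N$, then $\pi_{j+j'}\le\pi_j\pi_{j'}$.
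\end{lemma}

\begin{proof}
Consider the irreducible representation of $U(N)$ with signature $\nu$, and let
$\tr$ be the normalized trace on its space. For a subspace $E\subset\C^N$ with
$\dim E\ge n$, let $U(E)\subset U(N)$ be the subgroup acting trivially on
$E^\perp$. Let $\Pi_E$ be the orthogonal projection onto the sum of those
$U(E)$-isotypic components whose signatures $\mu$ satisfy $\mu_n<c$. By the
branching rule, $\tr\Pi_E=\pi_{\dim E}$. Also $\Pi_{gE}=g\Pi_Eg^{-1}$ for
$g\in U(N)$. Since the $n$th coordinate of a signature cannot increase under
restriction, $E\subset E'$ implies $\Pi_{E'}\le\Pi_E$.

Take $E_1$ and $E_2$ of dimensions $j$ and $j'$; they need not be orthogonal. For
$g\in U(N)$ choose a subspace $E'\supset E_1+gE_2$ of dimension $j+j'$. The
operator $\Pi_{E_1}\Pi_{gE_2}\Pi_{E_1}$ is nonnegative and acts as the identity
on the range of $\Pi_{E'}$. Therefore
$$
\pi_{j+j'}=\tr\Pi_{E'}\le\tr\bigl(\Pi_{E_1}\,g\Pi_{E_2}g^{-1}\bigr).
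$$
Average over $g$ with respect to the Haar measure. By Schur's lemma the average
of $g\Pi_{E_2}g^{-1}$ is the scalar $\pi_{j'}$.
\end{proof}

\begin{corollary}\label{tails}
Let $N\ge2n-1$ and let $c\in\Z$ be a median of $\la^{(2n-1)}_n$. For
$n\le j\le N$, each of the events
$$
\la^{(j)}_n<c,\qquad \la^{(j)}_{j-n+1}>c
$$
has probability at most $2^{-\lfloor j/(2n-1)\rfloor}$.
\end{corollary}

\begin{proof}
The sequence $\pi_j$ is nonincreasing by \eqref{interlace}, and
$\pi_{2n-1}\le\frac12$. So Lemma \ref{submult} gives the first bound. The second
follows by the reflection
$(\mu_1,\dots,\mu_j)\mapsto(-\mu_j,\dots,-\mu_1)$ of all rows.
\end{proof}

\section{Gaps in a random scheme}\label{gaps}

\begin{lemma}\label{gaplemma}
Let $N\ge2n-1$ and let $c\in\Z$ be a median of $\la^{(2n-1)}_n$. Fix
$1\le i<n$ and put $a=\la^{(n)}_i$, $b=\la^{(n)}_{i+1}$. Then
$$
\E\,\frac{(b-c)_+^2}{(a-b+1)^2}\le Cn^4,\qquad
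\E\,\frac{(c-a)_+^2}{(a-b+1)^2}\le Cn^4 .
$$
\end{lemma}

\begin{proof}
By reflection and shift, it is enough to prove the first inequality for $c=0$.
We split the set of schemes according to the relative order of their entries, as
in Stanley's theory of $P$-partitions \cite{St}, and use a double counting
argument in each part.

\smallskip
{\it Step\/} 1: {\it the entries that can be lowered.} Call $(l,j)$ the position
of the entry $\la^{(j)}_l$. The inequalities \eqref{interlace} generate a partial
order on positions. The set
$$
R=\{(l,j):\ j-l\le n-1\}
$$
is closed downwards for this order and contains the rows $1,\dots,n$. In every
scheme $\nu_{N-n+1}\le\la^{(2n-1)}_n$. Since $0$ is a median of the right-hand
side, the entries of the top row that lie in $R$ are nonpositive.

Let $D$ be the number of positive entries in $R$. Each row has at most $n$
positions in $R$. If $\la^{(j)}_{j-n+1}\le0$, then no entry of $R$ in the rows
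$j,\dots,N$ is positive. Corollary \ref{tails} therefore gives
$\Prob(D>nj)\le2^{-\lfloor j/(2n-1)\rfloor}$ for all $j\ge0$; the cases $j<2n-1$
and $j>N$ are trivial. Hence
\begin{equation}\label{Dmoment}
\E\,D(D+1)\le Cn^4 .
\end{equation}

\smallskip
{\it Step\/} 2: {\it cells.} Fix a linear extension of the partial order. Given
a scheme with $b>0$, list the positions of the positive entries of $R$ in the
order of increasing values, breaking ties by the linear extension. The list is
compatible with the partial order. Let $y_1\le y_2\le\dots$ be the listed
values, and let $L$ and $L+H$ be the places in the list of the positions
$(i+1,n)$ and $(i,n)$. Thus $y_L=b$ and $y_{L+H}=a$. The positions $(i,n-1)$ and
$(i+1,n+1)$ lie strictly between these two in the partial order, so $H\ge3$.

Put two schemes into the same \emph{cell} if they have the same list of
positions and differ at most in the values $y_1,\dots,y_{L+H-1}$. The numbers
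$D,L,H$ are constant on a cell, and $L\le D$. With $y_0=0$, write
$$
y_l-y_{l-1}=\eta_l+s_l,\qquad 1\le l\le L+H .
$$
Here $\eta_1=1$, and for $l>1$ we set $\eta_l=1$ if the $l$th listed position
precedes the $(l-1)$th in the linear extension, and $\eta_l=0$ otherwise. Then
the $s_l$ are nonnegative integers. They determine the scheme within its cell,
and their sum $m$ is constant on the cell. Put $h=s_{L+1}+\dots+s_{L+H}$. Then
\begin{equation}\label{ab}
b\le m-h+L,\qquad a-b\ge h .
\end{equation}

Suppose that $l\le L<l'\le L+H$ and $s_l\ge1$. The \emph{move} $(l,l')$
decreases $s_l$ by one and increases $s_{l'}$ by one; that is, it lowers
$y_l,\dots,y_{l'-1}$ by one. We claim that the result is a scheme in the same
cell. The top row is untouched, the lowered entries stay positive, and the list
is unchanged. An inequality \eqref{interlace} could fail only if its larger side
were lowered. In that case its smaller side lies in $R$, so it is either
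nonpositive or occurs earlier in the list. Either way the inequality still
holds.

\smallskip
{\it Step\/} 3: {\it double counting.} Fix a cell, and let $A_h$ be the number of
its schemes with a given value of $h\in\{0,\dots,m\}$. Give the move $(l,l')$
from $s$ to $s'$ the weight $s_l(s_{l'}+1)=(s'_l+1)s'_{l'}$. The moves leaving a
scheme with value $h$ have total weight $(m-h)(h+H)$. Those entering a scheme
with value $h+1$ have total weight at most $(m-h-1+L)(h+1)$. Since $H\ge3$,
$$
A_h\,(m-h)(h+3)\le A_{h+1}\,(m-h-1+L)(h+1),\qquad 0\le h<m .
$$
In other words, $A_h/B_h$ is nondecreasing in $h$, where
$$
B_h=\binom{h+2}2\binom{m-h+L-1}{L-1}.
$$
The function
$$
\phi(h)=\frac{(m-h+L)(m-h+L+1)}{(h+1)(h+2)}
$$
is decreasing. By Chebyshev's sum inequality, its mean with weights $A_h$ is at
most its mean with weights $B_h$. The latter equals $L(L+1)/2$, because
$$
B_h\phi(h)=\frac{L(L+1)}2\binom{m-h+L+1}{L+1}
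$$
and
$$
\sum_{h=0}^m\binom{m-h+L+1}{L+1}=\binom{m+L+2}{L+2}=\sum_{h=0}^mB_h .
$$
By \eqref{ab}, $b^2/(a-b+1)^2\le2\phi(h)$. So the mean of $b^2/(a-b+1)^2$ over
the cell is at most $D(D+1)$. Averaging over cells and applying \eqref{Dmoment}
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Put $c=c_K(\nu)$ and $\la=\la^{(n)}$; note that $2n-1=2K+3$. We have
$\rho_i\le|\la_i-c|+|c|+2n$. Let $a\ge b$ be two adjacent entries of $\la$, one
of which is $\la_i$. The corresponding particles are at distance $a-b+1$, and
$$
|\la_i-c|\le(b-c)_++(c-a)_++(a-b).
$$
Therefore
$$
\frac{\rho_i}{a-b+1}\le\frac{(b-c)_++(c-a)_+}{a-b+1}+1+|c|+2n .
$$
There are at most two such pairs $(a,b)$, and $d_i=a-b+1$ for one of them. By
Lemma \ref{gaplemma}, $\E\tau_i^2\le C(n^2+|c|)^2$. Sum over $i$ and use
\eqref{Theta}.
\end{proof}

This completes the proof of Theorem \ref{main}.

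\section{Appendix}

The proof of Theorem \ref{main} did not use \eqref{UAT}. We now show that
\eqref{UAT} follows from it and from two Feller properties established in the
preliminary part of \cite{BO}. For a fixed $\ka\in\GT_K$ they read as follows.

$\bullet$ $\La^\infty_K(\om,\ka)\to0$ as $\de^++\de^-\to\infty$
\cite[Corollary 2.11]{BO}.

$\bullet$ For fixed $j>K$, $\La^j_K(\mu,\ka)\to0$ as $\max_i|\mu_i|\to\infty$
\cite[Proposition 2.12]{BO}.

\begin{proof}[Derivation of \eqref{UAT} from Theorem \ref{main}]
Fix $K$ and $\ka$, and consider signatures $\nu\in\GT_N$ along a sequence of
lengths $N\to\infty$. It is enough to find a subsequence along which the
difference in \eqref{UAT} tends to zero. If $c_K(\nu)$ is bounded along a
subsequence, apply Theorem \ref{main} with $c=0$. So assume that
$|c_K(\nu)|\to\infty$. We show that both terms in \eqref{UAT} tend to zero.

Fix $j\ge n$. By Corollary \ref{tails}, the row $\la^{(j)}$ has an entry of
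modulus at least $|c_K(\nu)|$ with probability at least
$1-2^{-\lfloor j/(2n-1)\rfloor}$. By the second Feller property,
$$
\limsup\La^N_K(\nu,\ka)\le2^{-\lfloor j/(2n-1)\rfloor}.
$$
As $j$ is arbitrary, $\La^N_K(\nu,\ka)\to0$.

The same argument gives $\La^N_1(\nu,k)\to0$ for each $k\in\Z$, so the first
weight coordinate $w_1=\la^{(1)}_1$ satisfies $\E|w_1|\to\infty$. The law of the
weight is symmetric under permutations, and every weight lies in the convex hull
of the permutations of $\nu$. Hence the coordinates of $\om(\nu)$ satisfy
$$
\de^++\de^-=\frac1N\sum_{i=1}^N|\nu_i|\ge\E|w_1|\to\infty .
$$
By the first Feller property, $\La^\infty_K(\om(\nu),\ka)\to0$.
\end{proof}

\end{document}
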